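\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BA}{\mathbf A}
\newcommand{\GF}{\mathfrak F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A disordered graph with infinitely many oscillators]
{On the spectrum of a disordered quantum graph with infinitely many
oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

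\begin{abstract}
A particle moves on a line with random point impurities. At every
integer point it interacts with a separate harmonic oscillator,
through Smilansky's coupling of strength $\alpha$. We prove that for
$\alpha<\sqrt2$ the spectrum of the whole system is almost surely pure
point, however weak the disorder is. Outside an explicit discrete set
of energies the particle is exponentially dynamically localized,
uniformly in the state of the oscillators. For $\alpha>\sqrt2$ the
absolutely continuous spectrum fills the real line. The same proof
gives pure point spectrum and exponential dynamical localization for
the one-dimensional disordered Holstein model, at all energies and for
all values of the hopping and of the coupling. Localization in that
model was previously known for small hopping.
\end{abstract}
\maketitle

\section{Introduction}

We consider a particle on the line, with coordinate $x$, together with
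harmonic oscillators with coordinates $q_k$, $k\in\Z$. Away from the
integer points the Hamiltonian is given by the expression
\begin{equation}\label{expr}
\mathcal AU=-U''_{xx}+NU,\qquad
N=\frac12\sum_{k\in\Z}\bigl(-\partial_{q_k}^2+q_k^2-1\bigr).
\end{equation}
At the integer points $U$ is continuous and satisfies
\begin{equation}\label{trans}
U'_x(k+)-U'_x(k-)=(\alpha q_k+\om_k)\,U(k),\qquad k\in\Z.
\end{equation}
Here $\alpha\ge0$ is the coupling, and the $\om_k$ are independent,
identically distributed real random variables. We call this the model
(S). Its lattice counterpart is the disordered Holstein model
\cite{Ho}, denoted (H):
\begin{equation}\label{hol}
(\BA U)_x=-h(U_{x+1}+U_{x-1})+(N+\alpha q_x+\om_x)U_x,\qquad x\in\Z,
\end{equation}
with the hopping amplitude $h>0$.

The condition \eqref{trans} goes back to Smilansky \cite{Sm}.
Irreversibility is usually produced by a bath with infinitely many
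degrees of freedom, and he asked whether one oscillator can play this
role. After the first rigorous study by Solomyak \cite{So}, Naboko and
Solomyak \cite{NS} gave the spectral form of the answer. One oscillator
with $\alpha<\sqrt2$ does not change the absolutely continuous (a.c.)
spectrum of the free system, while for $\alpha>\sqrt2$ it creates a new
branch which covers $\R$. Two oscillators were treated in \cite{ES},
the time evolution in \cite{Gu}, and one oscillator attached to a
periodic set of points in \cite{Sm2}.

This leaves the converse question. Can infinitely many subcritical
oscillators do what a single supercritical one does? A disordered wire
is the natural place to ask this. Without oscillators its spectrum is
pure point \cite{GMP,KS}, so that any continuous spectrum would be due
to the bath. The bath does open new ways of propagation: the particle
can emit a quantum, absorb it again, or carry it along.

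Our main result, Theorem \ref{main}, answers the question in the
negative. In the model (S) with $\alpha<\sqrt2$, and in the model (H)
with arbitrary $h$ and $\alpha$, we have almost surely
\begin{equation}\label{nocont}
\sigma_{a.c.}(\BA)=\sigma_{s.c.}(\BA)=\emptyset ,
\end{equation}
and the particle is exponentially localized for all times. No
smallness or largeness of the disorder is required, and there is no
upper bound on the energy. For $\alpha>\sqrt2$ the a.c. spectrum in the
model (S) is the whole line (Theorem \ref{super}). Thus in this system
irreversibility is decided by the strength of the coupling, and not by
the size of the bath.

The closest earlier result known to us is due to Mavi and Schenker
\cite{MS}. They treat the Holstein model in any dimension, and prove
localization of the particle in the low-lying bands when the hopping is
small. Their estimates leave open the possibility of tunnelling between
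configurations of the field. In dimension one we remove the smallness
assumption and determine the spectral type of the full Hamiltonian.

\bigskip

There are two obstacles. First, localization at weak disorder on a line
or on a strip is normally derived from the theory of products of random
matrices \cite{KLS}. Here the cross-section is the whole Fock space,
and that theory does not apply; see \cite{Bo} for the difficulties
caused by an infinite-dimensional cross-section. Second, the quanta do
not feel the disorder. A quantum far from the particle can be placed
anywhere at the same cost, so that even the local spectral problem has
infinite degeneracy.

We overcome the second obstacle by induction in the energy. A distant
quantum lowers the energy available to the particle by $1$. If
localization is known at the energy $E-1$, then at the energy $E$ the
cross-section becomes almost finite-dimensional. In place of random
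matrices we use the conductance of the infinite wire. It is invariant
under translations, and hence non-random. It also depends analytically
on $\om_0$, and tends to zero when $\om_0\to+\infty$ cuts the wire.
Therefore it vanishes.

Several ingredients are borrowed. The reduction to a Jacobi operator
follows \cite{NS}. Fractional moments and weak type estimates are used
as in \cite{AM,AENSS}. The induction is in the spirit of the induction
on the number of particles in \cite{AW,CS}. The use of boundary values
for almost every value of the spectral parameter comes from Kotani's
theory \cite{Ko}; the relation between conductance and a.c. spectrum
for scalar operators was established in \cite{BJLP}. The last part of
the proof adapts the two-box argument of \cite{DK} and the argument of
Simon and Wolff \cite{SW}.

\vskip0.2cm
Section \ref{red} contains the definitions and the reduction. The
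results are stated in Section \ref{res}. Sections \ref{apr} --
\ref{ind} establish the decay of the Green function, and Theorem
\ref{main} is deduced from it in Section \ref{fin}. Section \ref{conc}
lists what remains open. The supercritical case is treated in the
Appendix.

We write $\N_0=\{0,1,\dots\}$ and denote the open upper half-plane by
$\C_+$. The positive constants $C,c,p,\gamma$ may change from line to
line.

\section{Reduction to a Jacobi operator}\label{red}

\subsection{The operators}
The state space $\GF$ of the oscillators has the orthonormal basis of
products of Hermite functions, indexed by the finitely supported
sequences $(n_k)$ in $\N_0$. We call $n_k$ the number of quanta at the
site $k$, so that $N=\sum n_k$. Since $q_k^2\le2n_k+1$, we have
\begin{equation}\label{q}
\pm q_k\le\sqrt2\,(N+1)^{1/2}.
\end{equation}
We assume throughout that $|\om_k|\le M$ for some $M$.

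In the model (H), the expression \eqref{hol} defines a self-adjoint
operator in $\ell^2(\Z;\GF)$, bounded below. In the model (S) we use
the quadratic form
\[
\mathbf a[U]=\int_\R\bigl(\|U'\|^2+\|N^{1/2}U\|^2\bigr)dx
+\sum_k\bigl((\alpha q_k+\om_k)U(k),U(k)\bigr)
\]
in $L^2(\R;\GF)$. For scalar functions and $\varkappa>0$,
\[
2\varkappa\tanh(\varkappa/2)\sum_k|f(k)|^2
\le\int_\R(|f'|^2+\varkappa^2|f|^2)\,dx .
\]
Apply this to each component of $U$, with $\varkappa^2=N+C$ and $C$
large. By \eqref{q}, the sum in $\mathbf a$ is form-bounded relative to
the integral, with the relative bound at most $\alpha/\sqrt2$. Hence
for $\alpha<\sqrt2$ the form is closed and bounded below, and it
defines the operator $\BA$. Except in Theorem \ref{super}, we always
assume $\alpha<\sqrt2$ in the model (S).

\subsection{The operator $J(E)$}
In the model (S) let $\BA_D$ be the operator \eqref{expr} with the
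Dirichlet conditions at all integer points. Its spectrum is the
discrete set
\[
\Sigma_D=\{\pi^2m^2+j:\ m\in\N,\ j\in\N_0\}.
\]
For real $E\notin\Sigma_D$ put $\varkappa=(N-E)^{1/2}$ and
\[
\tau=\frac{\varkappa}{\sinh\varkappa},\qquad
D_x=2\varkappa\coth\varkappa+\alpha q_x .
\]
In the model (H) put $\Sigma_D=\emptyset$, $\tau=h$ and
$D_x=N-E+\alpha q_x$. In both cases $\tau$ is bounded and self-adjoint.
The operator $D_x$ is defined by its form, and by \eqref{q}
\begin{equation}\label{coer}
D_x\ge c(N+1)^{1/2}-C .
\end{equation}
We introduce the self-adjoint Jacobi operator in $\ell^2(\Z;\GF)$,
\[
(J(E)u)_x=(D_x+\om_x)u_x-\tau(u_{x+1}+u_{x-1}).
\]
The bound \eqref{coer}, the bound on $\|\tau\|$, and the inequality
$\|J(E)-J(E')\|\le C|E-E'|$ are uniform on compact intervals disjoint
from $\Sigma_D$.

In the model (H) we simply have $J(E)=\BA-E$. In the model (S) let
$TU=\{U(k)\}$. Let $\CK u=\CK(E)u$ be the function which solves
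$\mathcal AU=EU$ on each interval $(k,k+1)$ and has the values $u_k$ at
the integers. The map $T$ is bounded on the form domain of $\BA$, and
$\|\CK u\|_{L^2(k,k+1)}\le C(\|u_k\|+\|u_{k+1}\|)$. Integration by
parts shows that the form of $\BA-E$ on the pair $U,\CK v$ equals the
form of $J(E)$ on the pair $TU,v$. It follows that for $U\in\Dom\BA$
and $u\in\Dom J(E)$
\begin{gather}
J(E)TU=\CK^*(\BA-E)U,\quad
U=\CK TU+(\BA_D-E)^{-1}(\BA-E)U,\label{red1}\\
\bigl((\BA-E)U,\CK u\bigr)=\bigl(TU,J(E)u\bigr).\label{red2}
\end{gather}
These relations hold in the model (H) as well, with $T=\CK=I$ and
without the term containing $\BA_D$.

\subsection{Green functions}
For an interval $\La\subseteq\Z$ let $J_\La(E)$ be the compression of
$J(E)$ to $\ell^2(\La;\GF)$. We put
\[
G_\La=G_\La(E,t)=(J_\La(E)-t)^{-1},\qquad \im t>0 ,
\]
and also use real $t$ when the inverse exists. The blocks $G_\La(x,y)$
are operators in $\GF$. Sometimes we place an \emph{absorber} at one or
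two sites, which means that $\om_x$ is replaced by $\om_x-i$ there.
Since $J(E)$ has real matrix elements, $G_\La(y,x)$ is the transpose of
$G_\La(x,y)$, and the two have the same norm.

If $x<a\le y$ and $\La$ is split into $\La_-=\La\cap(-\infty,a-1]$ and
$\La_+=\La\cap[a,\infty)$, the resolvent identity gives
\begin{equation}\label{bond}
G_\La(x,y)=G_\La(x,a-1)\,\tau\,G_{\La_+}(a,y)
=G_{\La_-}(x,a-1)\,\tau\,G_\La(a,y).
\end{equation}
In particular, for $x<a\le b<y$,
\begin{equation}\label{stretch}
\|G_\La(x,y)\|\le C\|G_\La(x,a-1)\|\,\|G_{[a,b]}(a,b)\|\,
\|G_{\La_+}(b+1,y)\|.
\end{equation}

The following property is the basis of the induction. The operator
$J_\La(E)$ commutes with $n_k$ for all $k\notin\La$. On the states with
$j$ quanta outside $\La$ it is an orthogonal sum of copies of
$J_\La^{\,\circ}(E-j)$, where the circle marks the restriction to the
states with no quanta outside $\La$. Therefore, if $\La\ne\Z$ and $Q_j$
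is the projection onto the states with at least $j$ quanta outside
$\La$, then
\begin{equation}\label{shift}
\|G_\La(x,y;E,t)\,Q_j\|=\|G_\La(x,y;E-j,t)\|.
\end{equation}

\section{Spectrum of the operators $\BA$}\label{res}

\subsection{Results}
We call a probability law on $\R$ \emph{admissible} if it has a bounded
density with compact support, and this density is bounded away from
zero on some interval. The uniform law on any interval, however short,
is admissible. Let $\CE(\cdot)$ be the spectral measure of $\BA$. Let
$\one_x$ be the projection onto the states with the particle in
$[x,x+1)$.

\begin{thm}\label{main}
Let the $\om_k$ be independent, with a common admissible law. Consider
the model {\rm(S)} with $0\le\alpha<\sqrt2$, or the model {\rm(H)} with
any $h>0$ and $\alpha\ge0$.

1. Almost surely the spectrum of $\BA$ is pure point.

2. For every compact interval $\Delta$ disjoint from $\Sigma_D$ there
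are $C,\gamma>0$ such that
\begin{equation}\label{dyn}
\E\sup_{|f|\le1}\bigl\|\one_x\,f(\BA)\,\CE(\Delta)\,\one_y\bigr\|
\le Ce^{-\gamma|x-y|},\qquad x,y\in\Z,
\end{equation}
where the supremum is over Borel functions.
\end{thm}

The norm in \eqref{dyn} is the operator norm, so the estimate is
uniform in the state of the bath. The choice
$f(\lambda)=e^{-is\lambda}$ gives localization uniformly in the time
$s$. Indicators of points show that almost surely the eigenspaces with
eigenvalues outside $\Sigma_D$ are spanned by vectors decaying
exponentially in $x$. In the model (H) no energy is excluded. In the
model (S) the set $\Sigma_D$ is exceptional for an evident reason. The
product of $\sin\pi mx$ and a state with $j$ quanta satisfies
\eqref{trans} for every $\om$, and is an extended solution with the
energy $\pi^2m^2+j$.

The restriction on $\alpha$ in the model (S) cannot be relaxed beyond
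the critical point. The self-adjoint realizations in the next statement
are defined in the Appendix.

\begin{thm}\label{super}
Let $\alpha>\sqrt2$. For every $\om$, the a.c. spectrum of every
self-adjoint realization of \eqref{expr}, \eqref{trans} is $\R$.
\end{thm}

\subsection{The main estimate}
Put $\theta=1/40$ and
\[
X_L(E,t)=\|G_{[0,L]}(0,L;E,t)\|
\]
(no absorbers). We say that $E_0\notin\Sigma_D$ is \emph{good} for a
law $\mu$ if there are $C,\gamma,\rho>0$ such that
\begin{equation}\label{good}
\E X_L(E,t)^\theta\le Ce^{-\gamma L}\quad
\text{for all } L,\quad |E-E_0|+|t|<\rho,\quad \im t>0,
\end{equation}
when the $\om_k$ are independent with the law $\mu$.

\begin{thm}\label{decay}
Every $E_0\notin\Sigma_D$ is good for every admissible law.
\end{thm}

We shall pass from $E_0-1$ to $E_0$ in three steps. Section \ref{apr}
gives a bound on $G_\La(x,y)$ which does not depend on $\La$. With its
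help, Section \ref{crit} reduces \eqref{good} to the relation $X_L\to0$
in probability, with no rate. This relation is proved in Sections
\ref{cond} and \ref{ind}.

\section{A priori estimates}\label{apr}

In this section the $\om_x$ are independent, with uniformly bounded
densities supported in $[-M,M]$. They need not be identically
distributed, and absorbers are allowed. The energy $E$ lies in a
compact interval disjoint from $\Sigma_D$, and $|t|\le1$, $\im t>0$.

\subsection{A bound depending on the volume}

\begin{lem}\label{weg}
Let $S\subset\La$ consist of one or two sites. Let $\Gamma$ be the
compression of $G_\La$ to $\ell^2(S;\GF)$, and let $\E_S$ be the
average over $\om_x$, $x\in S$. Then, uniformly in the remaining
variables,
\begin{gather}
\E_S|(\Gamma f,g)|^{3/4}\le C\qquad(\|f\|=\|g\|=1),\label{weg1}\\
\E_S\|\Gamma\|^{3/4}\le C|\La|^p\qquad(\La\text{ finite}).\label{weg2}
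\end{gather}
\end{lem}

\begin{proof}
Subtract the same number $s$ from the $\om_x$, $x\in S$. As a function
of $s\in\C_+$, the quantity $(\Gamma f,f)$ has non-negative imaginary
part and is bounded by $1/\im s$. So it is the Cauchy transform of a
positive measure of mass at most $1$. By Kolmogorov's inequality, the
set of real $s$ where its modulus exceeds $\lambda$ has measure at most
$C/\lambda$. Polarization gives \eqref{weg1}. For two sites we use the
sum and the difference of the two $\om_x$ as the variables of
integration.

Fix a site $k\notin\La$. The norm of $\Gamma$ does not change if we
restrict it to the states with all quanta in $\La\cup\{k\}$, and we do
so. Let $B$ be the operator $\Gamma$ with $\om_x$, $x\in S$, replaced
by $-i$. By \eqref{coer}, adding $C\one_{\{N\le K\}}$ with suitable
constants $C,K$ makes the real part of the operator being inverted
larger than $8(M+1)$. The added term has rank at most $C|\La|^{K+1}$.
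Hence $B=B_0+B_1$, where $\|B_0\|\le1/(8(M+1))$ and $B_1$ has rank at
most $C|\La|^{K+1}$.

Let $\Pi$ be the orthogonal projection onto $\Ran B_1+\Ran B_1^*$. It
does not depend on $\om_x$, $x\in S$. The identities
\[
\Gamma=B-B(\om+i)\Gamma=B-\Gamma(\om+i)B
\]
show that $\|(I-\Pi)\Gamma\|$ and $\|\Gamma(I-\Pi)\|$ do not exceed
$1+\|\Gamma\|/8$. Thus $\|\Gamma\|\le2\|\Pi\Gamma\Pi\|+4$. Now apply
\eqref{weg1} to the matrix elements of $\Pi\Gamma\Pi$.
\end{proof}

Summing over the blocks, we get
\begin{equation}\label{weg3}
\E\|G_\La\|^{3/4}\le C|\La|^p .
\end{equation}
By Fatou's lemma, for a finite $\La$ and a fixed real $t$ the operator
$G_\La$ exists almost surely. All our moment estimates for finite $\La$
therefore extend to real $t$.

\subsection{A bound independent of the volume}
Fix $E_0$, and let $\mu_1,\mu_2$ be admissible laws for which $E_0-1$
is good. We call the random potential \emph{tame} if $\Z$ splits into
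at most three intervals, on each of which all the $\om_x$ have the law
$\mu_1$ or all have the law $\mu_2$. At most two absorbers are allowed.
In this subsection the potential is tame and $(E,t)$ is close to
$(E_0,0)$. The constants do not depend on $\La$, or on the positions of
the three intervals and of the absorbers.

For $y\in\La$ and $R,K\in\N$ let $G_{y,R}$ be the Green function of
$\La\cap[y-R,y+R]$, extended by zero. Let $Q_{y,R}$ be the projection
in $\GF$ onto the states with at least one quantum outside $[y-R,y+R]$.
The projection
\[
P_{y,R,K}=\one_{\{N\le K\}}(I-Q_{y,R})
\]
has rank at most $(2R+2)^K$. Define $r(x,y)$ by
\begin{equation}\label{rdef}
G_\La(x,y)=G_\La(x,y)P_{y,R,K}+G_{y,R}(x,y)Q_{y,R}+r(x,y).
\end{equation}
We claim that
\begin{multline}\label{rest}
\|r(x,y)\|\le\varepsilon_{y,R}\max_\pm\|G_\La(x,y\pm(R+1))\|\\
+C_0K^{-1/4}\Bigl(1+\max_{|y'-y|\le1}\|G_\La(x,y')\|\Bigr),
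\end{multline}
where
\[
\varepsilon_{y,R}=\|\tau\|\sum_\pm\|G_{y,R}(y\pm R,y;E-1,t)\|
\]
and the terms with $y\pm(R+1)\notin\La$ are omitted.

Indeed, the first term bounds $(G_\La(x,y)-G_{y,R}(x,y))Q_{y,R}$, by
the resolvent identity and \eqref{shift}. For the second term let
$u=G_\La(\cdot,x)f$. Take the scalar product of the equation at the
site $y$ with $u_y$. By \eqref{coer},
\[
\|(N+1)^{1/4}u_y\|\le C\Bigl(\|f\|+\max_{|y'-y|\le1}\|u_{y'}\|\Bigr).
\]
After transposition this bounds $G_\La(x,y)\one_{\{N>K\}}$, and
\eqref{rest} follows.

For large $R$, each of the intervals $(y-R,y)$ and $(y,y+R)$ contains a
subinterval of length at least $R/6$ with a single law and no
absorbers. Combine \eqref{stretch}, \eqref{weg3} and \eqref{good} at
$E_0-1$, using H\"older's inequality. We obtain, with some
$\gamma_0>0$,
\begin{equation}\label{eps}
\PP\{\varepsilon_{y,R}>e^{-\gamma_0R}\}\le Ce^{-\gamma_0R}.
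\end{equation}

\begin{lem}\label{key}
For a tame potential and any interval $\La$, finite or infinite,
\[
\E\|G_\La(x,y)\|^{1/4}\le C,\qquad x,y\in\La .
\]
Consequently, $\|r(x,y)\|\to0$ in probability as $R,K\to\infty$,
uniformly in $\La,x,y,E,t$.
\end{lem}

\begin{proof}
Fix $x_0,y_0\in\La$. Put $\beta=\gamma_0/2$,
\[
w(x,y)=e^{\beta(|x-x_0|+|y-y_0|)},\qquad
Z=\sup_{x,y\in\La}\frac{\|G_\La(x,y)\|}{w(x,y)} .
\]
Since $\im t>0$, the number $Z$ is finite. Fix $K$ with
$C_0K^{-1/4}e^\beta\le1/8$. Let $R(y)$ be the least $R$ for which
$\varepsilon_{y,R}\,e^{\beta(R+1)}\le1/8$. By \eqref{eps},
$\PP\{R(y)\ge R\}\le Ce^{-\gamma_0R}$.

Write $P_y=P_{y,R(y),K}$ and $b_y=\|G_{y,R(y)}\|$. By \eqref{rdef} and
\eqref{rest},
\[
\|G_\La(x,y)(I-P_y)\|\le b_y+1+\tfrac14Z\,w(x,y).
\]
By transposition, the same bound with $b_x$ holds for
$(I-P_x)G_\La(x,y)$. Hence
\[
Z\le2\sup_{x,y}\frac{\|P_xG_\La(x,y)P_y\|+b_x+b_y+2}{w(x,y)} .
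\]
For non-random $R,R'$, the moments of order $1/2$ of
$\|P_{x,R,K}G_\La(x,y)P_{y,R',K}\|$ and of $\|G_{y,R}\|$ grow at most
polynomially in $R,R'$, by \eqref{weg1} and \eqref{weg3}. Sum over the
values of $R(x),R(y)$ and use the Cauchy--Schwarz inequality. We find
that the numerator has a moment of order $1/4$ bounded uniformly in
$x,y$. Since $\sum_{x,y}w(x,y)^{-1/4}<\infty$, we get
$\E Z^{1/4}\le C$. Finally, $\|G_\La(x_0,y_0)\|\le Z$.

The last assertion of the lemma now follows from \eqref{rest} and
\eqref{eps}.
\end{proof}

\section{A criterion of exponential decay}\label{crit}

\begin{prop}\label{fvc}
Let $E_0-1$ be good for an admissible law $\mu$, and suppose that
$X_L(E_0,0)\to0$ in probability as $L\to\infty$. Then $E_0$ is good for
$\mu$.
\end{prop}

\begin{proof}
Put $a_L=\E X_L(E,t)^\theta$. Applying \eqref{bond} twice, we get
\begin{equation}\label{fact}
X_{L+L'+2}\le C\,X\,\|\Gamma\|\,X',\qquad
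\Gamma=G_{[0,L+L'+2]}(L+1,L+1).
\end{equation}
Here $X,X'$ are distributed as $X_L,X_{L'}$. They are independent of
each other and of $\om_{L+1}$.

Take $L'=L$. By H\"older's inequality and Lemma \ref{key},
\[
a_{2L+2}\le C\bigl(\E X_L^{1/36}\bigr)^{9/5}
\bigl(\E\|\Gamma\|^{1/4}\bigr)^{1/10}\le C_1a_L^{16/9}.
\]
In the last step we used
$\frac1{36}=\frac{80}{81}\theta+\frac1{81}\cdot\frac14$. The constant
$C_1$ is the same for all $L$ and all $(E,t)$ close to $(E_0,0)$.

By Lemma \ref{key} the variables $X_L^\theta$ are uniformly integrable.
So there is $L_0$ with $C_1^{9/7}a_{L_0}<1/2$ at the point $(E_0,0)$.
The function $X_{L_0}(E,t)$ is almost surely continuous at this point.
Hence the same inequality holds in a neighbourhood. Put
$m_k=2^k(L_0+2)$. By iteration, $a_{m_k-2}\le C2^{-(16/9)^k}$,
uniformly in this neighbourhood. This is faster than any power of
$m_k$.

Now average \eqref{fact} first over $\om_{L+1}$, using \eqref{weg2}:
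\begin{equation}\label{sub}
a_{L+L'+2}\le C_2(L+L'+4)^p\,a_La_{L'} .
\end{equation}
The numbers $c_m=C_2(4m)^pa_{m-2}$ thus satisfy $c_{2m}\le c_m^2$. We
have just seen that $c_{m_k}\le1/2$ for some $k$. It follows that
$a_{m_k-2}\le Ce^{-\gamma m_k}$ for all $k$. For an arbitrary length,
use \eqref{sub} with $L=m_k-2$, where $m_k$ is the largest term not
exceeding that length, and with $a_{L'}\le C$.
\end{proof}

\section{The conductance of the infinite wire}\label{cond}

In this section $E=E_0$ is fixed, and $t$ plays the role of the
spectral parameter.

\begin{prop}\label{soft}
Let $E_0-1$ be good for an admissible law $\nu$, and let the $\om_k$ be
independent with this law. Then there is an open interval $I\ni0$ such
that $X_L(E_0,t)\to0$ in measure, as a function of $(t,\om)$ with
$t\in I$.
\end{prop}

We take $I$ so small that Lemma \ref{key} applies. Below, ``a.e.'' and
``in measure'' refer to the product measure $dt\,d\PP$.

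\subsection{Boundary values}
Take $x=y$ in \eqref{rdef}, and drop the indices of $P$ and $Q$. The
operator $G_{x,R}$ commutes with $Q$, and $QP=0$. Using also the
transposed equality, we get
\begin{equation}\label{diag}
G_\La(x,x)=PG_\La(x,x)P+G_{x,R}(x,x)Q+r',\qquad
\|r'\|\le2\|r(x,x)\| .
\end{equation}
Replace $t$ by $t+i\eta$ and let $\eta\downarrow0$. The first term is a
finite matrix of linear combinations of Herglotz functions, so it
converges a.e. The second term converges a.e. by \eqref{weg3}. By Lemma
\ref{key}, the third is small in probability, uniformly in $\eta$, if
$R$ and $K$ are large.

Hence $G_\La(x,x)$ converges in measure, \emph{in the operator norm}.
Along a subsequence, all the countably many blocks which we need
converge a.e. By \eqref{bond}, the off-diagonal blocks are products of
diagonal ones and of the factors $\tau$, so they converge too. For the
rest of this section $t$ is real, and the same symbols denote the
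limits. The bounds of Lemma \ref{key} remain valid for them.

If there are no absorbers, the second term in \eqref{diag} is
self-adjoint in the limit. So $\im G_\La(x,x)$ is a norm limit of
finite rank operators, and is compact.

In the absence of absorbers put
\begin{gather*}
G_x^+=G_{[x,\infty)}(x,x),\qquad G_x^-=G_{(-\infty,x]}(x,x),\qquad
\Gamma_x=G_\Z(x,x),\\
F_x^\pm=\bigl(\tau\,\im G^\pm_{x\pm1}\,\tau\bigr)^{1/2}.
\end{gather*}
The operators $F_x^\pm$ are compact. They measure the flux which
escapes from the site $x$ to $\pm\infty$. The Schur complement formulas
pass to the limit:
\begin{gather}
G_x^\pm=(\om_x+D_x-t-\tau G^\pm_{x\pm1}\tau)^{-1},\label{schur1}\\
\Gamma_0=(\om_0+\CM)^{-1},\qquad
\CM=D_0-t-\tau G_1^+\tau-\tau G^-_{-1}\tau .\label{schur2}
\end{gather}
Taking imaginary parts in \eqref{schur1}, we obtain the conservation of
flux:
\begin{equation}\label{flux}
\begin{aligned}
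(F^+_{x-1})^2&=\tau G_x^+(F_x^+)^2(G_x^+)^*\tau,\\
(F^-_{x+1})^2&=\tau(G_x^-)^*(F_x^-)^2G_x^-\tau .
\end{aligned}
\end{equation}

\subsection{The conductance vanishes}
Define the conductance at the site $x$ by
$g_x=\|F_x^-\Gamma_xF_x^+\|^2$.

\begin{lem}\label{zero}
$g_0=0$ a.e.
\end{lem}

\begin{proof}
By \eqref{bond}, $\Gamma_0\tau G_1^+=G_0^-\tau\Gamma_1$. Together with
\eqref{flux} this gives
\[
g_0=\|F_0^-\Gamma_0\tau G_1^+F_1^+\|^2
=\|F_0^-G_0^-\tau\Gamma_1F_1^+\|^2=g_1 .
\]
So $g_0$ is invariant under the shift of $\om$. By ergodicity, for a.e.
$t$ it is almost surely equal to a constant $g$.

Fix a typical value of $t$ and of $\{\om_x\}_{x\ne0}$. This fixes $\CM$
and $F_0^\pm$. Consider the compact operators
\[
\Theta(s)=F_0^-(s+\CM)^{-1}(F_0^+)^2(s+\CM^*)^{-1}F_0^- .
\]
They depend analytically on $s$ in the open set $\mathcal O\subset\C$
where both inverses exist. The operator $\CM$ is a compact perturbation
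of a self-adjoint operator which is bounded below. Hence its non-real
spectrum is discrete in $\C\setminus\R$, and $\mathcal O$ contains all
large positive $s$. Any real point of $\mathcal O$ has a neighbourhood
in $\mathcal O$ which meets both half-planes. It follows that
$\mathcal O$ is connected.

For $\nu$-almost every $s$ we have $s\in\mathcal O$, $\Theta(s)\ge0$
and $\|\Theta(s)\|=g$. Suppose that $g>0$. Then $g$ is an eigenvalue of
$\Theta(s)$ for uncountably many $s$. By the analytic Fredholm theorem,
it is an eigenvalue for every $s\in\mathcal O$. This is impossible,
since $\|\Theta(s)\|\to0$ as $s\to+\infty$.
\end{proof}

\subsection{No flux escapes to infinity}
We shall use an elementary fact about boundary values.

\smallskip
(W) \emph{Let $\Psi_n$ be operator-valued functions, analytic and
uniformly bounded in $\C_+$, which converge weakly to $\Psi$ at every
point. Then their boundary values satisfy
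$\int(\Psi_nu,v)\,dt\to\int(\Psi u,v)\,dt$ for all
$u,v\in L^2(\R;\GF)$.}
\smallskip

This holds because the Poisson kernels span a dense subspace of
$L^1(\R)$.

\begin{lem}\label{noflux}
$F_0^+=0$ a.e.
\end{lem}

\begin{proof}
Let $G^{(n)}$ be the Green function of $[-n,\infty)$ with an absorber
at $-n$. Put
\[
Y_n=G^{(n)}(-n,0)F_0^+,\quad \Phi_n=F_0^+G^{(n)}(0,0)F_0^+,\quad
\Phi=F_0^+\Gamma_0F_0^+ .
\]
By \eqref{bond} and \eqref{flux},
\begin{equation}\label{stat}
\|Y_n\|=\|G^{(n)}(-n,-n)F^+_{-n}\| .
\end{equation}
The distribution of the right-hand side does not depend on $n$, and the
operator $G^{(n)}(-n,-n)$ is injective. So it suffices to prove that
$\|Y_n\|\to0$ in measure.

As in \eqref{schur2}, we have $G^{(n)}(0,0)=(\om_0+\CM_n)^{-1}$, where
$\CM_n$ does not depend on $\om_0$. The operator $-\im\CM_n$ is the sum
of $(F_0^+)^2$ and of the non-negative contribution of the interval
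$[-n,-1]$. Computing the imaginary parts of the inverses, we get for
$f\in\GF$
\begin{equation}\label{bal}
\|Y_nf\|^2=\im(\Phi_nf,f)-\|\Phi_nf\|^2,\qquad
0=\im(\Phi f,f)-\|\Phi f\|^2 .
\end{equation}
The second equality uses Lemma \ref{zero}.

Fix $\{\om_x\}_{x\ne0}$, and regard $\Phi_n,\Phi$ as functions of $t$
and of $\zeta=-\om_0$. They extend analytically to $\zeta\in\C_+$.
Their norms there do not exceed $1$, since $-\im\CM_n$ and $-\im\CM$
are not smaller than $(F_0^+)^2$.

For a fixed $\zeta\in\C_+$, the blocks $G^{(n)}(0,0)$ are analytic in
$t\in\C_+$ and bounded by $1/\im\zeta$. They converge strongly to
$\Gamma_0$ at each such $t$. This follows from the resolvent identity,
because the columns of $G_\Z$ are square summable. By (W), applied on
the sets where $\|F_0^+\|$ is bounded, we get
\[
\int_I(\Phi_nu,v)\,dt\to\int_I(\Phi u,v)\,dt,\qquad u,v\in L^2(I;\GF).
\]
The values at $\zeta\in\C_+$ are the Poisson integrals of the values at
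real $\zeta$. Using the density of the Poisson kernels once more, we
conclude that $\Phi_nf\to\Phi f$ weakly in
$L^2(I\times\R,\,dt\,\nu(d\om_0);\GF)$.

The norm is weakly lower semicontinuous. So \eqref{bal} shows that the
integral of $\|Y_nf\|^2$ over $t$ and $\om_0$ tends to zero. By
dominated convergence, $Y_nf\to0$ in measure. Finally, for any finite
rank projection $P$,
\[
\|Y_n\|\le\|Y_nP\|+\|G^{(n)}(-n,0)\|\,\|F_0^+(I-P)\| .
\]
Lemma \ref{key} and the compactness of $F_0^+$ now give $\|Y_n\|\to0$
in measure.
\end{proof}

\subsection{Proof of Proposition \ref{soft}}
Let $\widehat G$ be the Green function of $[0,L]$ with absorbers at $0$
and $L$, and put $\Psi_L=\widehat G(0,0)$. Let $\Psi$ be the block
$(0,0)$ for the half-line $[0,\infty)$ with an absorber at $0$. These
are contractions, analytic in $t\in\C_+$, and $\Psi_L\to\Psi$ strongly
there. For real $t$,
\[
\|\widehat G(L,0)f\|^2=\im(\Psi_Lf,f)-\|\Psi_Lf\|^2,\qquad
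0=\im(\Psi f,f)-\|\Psi f\|^2 ,
\]
where the second equality follows from Lemma \ref{noflux}. By (W) and
lower semicontinuity, $\widehat G(L,0)f\to0$ in measure for every $f$.

For $L>R$, the equality \eqref{rdef} reads
$\widehat G(L,0)=\widehat G(L,0)P_{0,R,K}+r(L,0)$. By Lemma \ref{key},
it follows that $\|\widehat G(L,0)\|\to0$ in measure.

It remains to remove the absorbers. Let $G'$ be the Green function of
$[0,L]$ with an absorber at $L$ only. Two applications of the resolvent
identity give
\[
G_{[0,L]}(L,0)=\bigl(I-iG_{[0,L]}(L,L)\bigr)\,\widehat G(L,0)\,
\bigl(I-iG'(0,0)\bigr).
\]
The outer factors are bounded in probability by Lemma \ref{key}.
\qed

\section{Proof of Theorem \ref{decay}}\label{ind}

Let $E_0\notin\Sigma_D$. Then $E_0-j\notin\Sigma_D$ for all $j\in\N$.
By \eqref{coer}, on the states with at least $j$ quanta the diagonal
part of $J_\La(E)-t$ has real part at least $cj^{1/2}-C$. For large $j$
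it dominates the hopping. The Neumann series and \eqref{shift} show
that $E_0-j$ is then good. Here $j$ can be chosen depending only on
$E_0$ and on the bound $M$. All the laws used below are supported in
$[-M,M]$.

It therefore suffices to prove the following. \emph{If $E_0-1$ is good
for all admissible laws supported in $[-M,M]$, then so is $E_0$.}

Let $\mu$ be such a law. Its density is bounded away from zero on some
interval. Let $\nu$ be the uniform law on the middle third of this
interval, and let $\nu_t$ be the law of $\om_0-t$ when $\om_0$ has the
law $\nu$. For small real $t$ the law $\nu_t$ is admissible and has a
bounded density with respect to $\mu$. By Proposition \ref{soft}, we
can fix such a $t$ and a sequence of lengths $\ell\to\infty$, along
which $X_\ell(E_0,0)\to0$ in probability for the law $\nu_t$.

Fix one of these lengths $\ell$. For large $L$, choose $n$ disjoint
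intervals of the form $[a,a+\ell]$ inside $(0,L)$, with $n\to\infty$ as
$L\to\infty$. Let $\PP$ be the product measure with the law $\mu$ at
all sites. Let $\PP_k$ be obtained from it by using $\nu_t$ on the
$k$-th interval. The densities $d\PP_k/d\PP$ are independent and
identically distributed under $\PP$, with mean $1$. By the law of large
numbers,
\begin{equation}\label{tv}
\Bigl\|\PP-\frac1n\sum_{k=1}^n\PP_k\Bigr\|_{\rm var}\to0,\qquad
L\to\infty .
\end{equation}

Under each $\PP_k$ the potential is tame, with the laws $\mu$ and
$\nu_t$. Apply \eqref{stretch} with $\La=[0,L]$ and with the $k$-th
interval as $[a,b]$. By Lemma \ref{key}, for any $\delta,\delta'>0$,
\[
\PP_k\{X_L(E_0,0)>\delta\}\le
\PP^{\nu_t}\{X_\ell(E_0,0)>\delta'\}+C(\delta'/\delta)^{1/8},
\]
where $C$ does not depend on $k,\ell,L$. Use \eqref{tv}, and let first
$L\to\infty$, then $\ell\to\infty$, and then $\delta'\to0$. We obtain
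$X_L(E_0,0)\to0$ in probability for the law $\mu$. By Proposition
\ref{fvc}, $E_0$ is good for $\mu$. \qed

\section{Proof of Theorem \ref{main}}\label{fin}

From now on $t=0$ and there are no absorbers. Theorem \ref{decay},
together with \eqref{stretch} and \eqref{weg3}, gives for finite $\La$
\begin{equation}\label{box}
\PP\{\|G_\La(x,y;E)\|>e^{-\gamma|x-y|}\}\le C|\La|^pe^{-\gamma|x-y|}.
\end{equation}
This is uniform for $E$ in a compact interval disjoint from $\Sigma_D$.

\subsection{The dynamical bound}
Let $|x-y|$ be large, and put $r=\lfloor|x-y|/3\rfloor$ and
$\delta=e^{-\gamma r/2}$. The Green functions $G_x,G_y$ of the
intervals $[x-r,x+r]$ and $[y-r,y+r]$ have independent norms. Split
$\Delta$ into at most $C/\delta$ intervals $\Delta_i$ of length at most
$\delta$, and choose $E_i\in\Delta_i$. Outside an event of probability
at most $Ce^{-cr}$ the following two statements hold.

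\smallskip
(a) For all $i$, the blocks of $G_x(E_i)$ connecting the sites $x$ and
$x+1$ with $x\pm r$ have norms at most $\delta$. The same is true with
$y$ in place of $x$.

(b) For every $E\in\Delta$, at least one of the norms $\|G_x(E)\|$,
$\|G_y(E)\|$ does not exceed $\lambda=\delta^{-1/4}$.
\smallskip

Statement (a) follows from \eqref{box}. For (b), note that
$1/\|G_x(E)\|$ is the distance from $0$ to the spectrum of the
compression of $J(E)$, and so is Lipschitz in $E$. If (b) fails, then
both norms exceed $\lambda/2$ at some point of a fixed grid with the
step $c/\lambda$. By \eqref{weg3} and independence, this has
probability at most $C\lambda\,(r^p\lambda^{-3/4})^2$.

Suppose that (a) and (b) hold, and that $\|G_x(E_i)\|\le\lambda$. Let
$U\in\Ran\CE(\Delta_i)$ be a unit vector and $u=TU$. By \eqref{red1},
$\|u\|\le C$ and $\|J(E_i)u\|\le C\delta$. Solving this equation on
$[x-r,x+r]$, we get
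\[
\|u_x\|+\|u_{x+1}\|\le C(\lambda\delta+\delta)\le C\delta^{3/4}.
\]
By \eqref{red1} again, $\|\one_x\CE(\Delta_i)\|\le C\delta^{3/4}$.

Let $\Delta'$ be the union of all such $\Delta_i$. Then
\[
\|\one_x\CE(\Delta')\|^2\le\sum_{\Delta_i\subset\Delta'}
\|\one_x\CE(\Delta_i)\|^2\le C\delta^{1/2}.
\]
By (b), the same bound holds for $\one_y\CE(\Delta\setminus\Delta')$.
Hence for $|f|\le1$
\[
\|\one_xf(\BA)\CE(\Delta)\one_y\|\le
\|\one_x\CE(\Delta')\|+\|\CE(\Delta\setminus\Delta')\one_y\|
\le C\delta^{1/4}.
\]
On the exceptional event the left-hand side is at most $1$. This proves
\eqref{dyn}.

\subsection{The spectrum is pure point}
This does not follow from \eqref{dyn} alone, since the quanta might
move away while the particle stays.

Put $W_L=G_{[1,L]}(\cdot,1;E)$. This is an operator from $\GF$ to
$\ell^2(\N;\GF)$, and
\[
W_{L+1}-W_L=G_{[1,L+1]}(\cdot,L+1)\,\tau\,G_{[1,L]}(L,1).
\]
By \eqref{weg3}, \eqref{box} and the Borel--Cantelli lemma, for each
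$E\notin\Sigma_D$ the $W_L$ almost surely converge in norm to an
operator $W^+$. The operator $W^-$ for the left half-line is defined in
the same way. We call $E$ \emph{regular} if both limits exist at all
the energies $E-j$, $j\in\N_0$. Regularity does not depend on $\om_0$.
By Fubini's theorem, almost surely the irregular energies form a
Lebesgue null set.

For regular $E$, the self-adjoint operators
\[
\CM_L(E)=D_0-\tau G_{[1,L]}(1,1)\tau-\tau G_{[-L,-1]}(-1,-1)\tau
\]
converge to a self-adjoint operator $\CM(E)$, in the sense that
$\|\CM_L(E)-\CM(E)\|\to0$. For $e\in\Dom D_0$, the sequence
$u=(W^-\tau e,\,e,\,W^+\tau e)$ lies in $\ell^2(\Z;\GF)$ and satisfies
\begin{equation}\label{sol}
(J(E)u)_0=(\om_0+\CM(E))e,\qquad (J(E)u)_x=0\quad(x\ne0).
\end{equation}

The operator $\CM_L(E)$ commutes with the number of quanta outside
$[-L,L]$. Where this number is $0$, it has compact resolvent by
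\eqref{coer}. Where this number is $j\ge1$, it is an infinite
orthogonal sum of copies of the same operator at the energy $E-j$.
Therefore $\sigma_{ess}(\CM_L(E))=\sigma(\CM_L(E-1))$. A bounded
self-adjoint perturbation moves the spectrum and the essential spectrum
by at most its norm. So in the limit
\begin{equation}\label{hvz}
\sigma_{ess}(\CM(E))=\sigma(\CM(E-1)).
\end{equation}
Also, $\CM(E-j)\ge cj^{1/2}-C$ for large $j$.

Suppose that $-\om_0\in\sigma(\CM(E))$. By \eqref{hvz} and the last
bound, $-\om_0$ is an eigenvalue of $\CM(E-j)$ for some $j\in\N_0$. By
\eqref{sol} and \eqref{red2}, $E-j$ is then an eigenvalue of $\BA$.
Thus
\begin{equation}\label{count}
E\text{ is regular and }-\om_0\in\sigma(\CM(E))
\ \Longrightarrow\ E\in\sigma_p(\BA)+\N_0 .
\end{equation}
The set on the right is countable.

Put $T_xU=(TU)_x$. For $f\in\GF$ define a measure on the bounded Borel
sets by $\rho_f(S)=\|(T_0\CE(S))^*f\|^2$. Its Cauchy transform is
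$(T_0(\BA-z)^{-1}T_0^*f,f)$. For $z\in\C_+$, this is a Herglotz
function of $-\om_0$, bounded by $\|f\|^2/|\im\om_0|$. So the integral
of its imaginary part over $\om_0\in\R$ is at most $\pi\|f\|^2$. This
gives the usual spectral averaging bound
\[
\int_\R\rho_f(S)\,d\om_0\le\|f\|^2\,|S| .
\]
Consequently, almost surely $\rho_f$ is carried by the regular
energies.

Let $E$ be regular and $-\om_0\notin\sigma(\CM(E))$. Take
$e=(\om_0+\CM(E))^{-1}f$ in \eqref{sol}. By \eqref{red2},
$(T_0\CE(S))^*f=(\BA-E)\CE(S)\CK u$. Therefore
$\rho_f([E-\varepsilon,E+\varepsilon])=O(\varepsilon^2)$. By the
theorem of de la Vall\'ee Poussin, a measure gives no mass to the set
where its symmetric derivative vanishes. In view of \eqref{count},
$\rho_f$ is carried by a countable set.

The atoms of $\rho_f$ are eigenvalues of $\BA$. Let $f$ run over a
basis of $\GF$, and repeat the argument at every site. We conclude that
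almost surely $T\CE(S)=0$ for all bounded Borel sets $S$ disjoint from
$\sigma_p(\BA)$. In the model (H) this means that $\CE(S)=0$. In the
model (S), the relation \eqref{red1} shows that $\BA$ coincides with
$\BA_D$ on $\Ran\CE(S)$. Since $\BA_D$ has pure point spectrum, again
$\CE(S)=0$. \qed

\section{Concluding remarks}\label{conc}

The proof uses little about the oscillators. What matters is that the
quanta do not move by themselves, that each of them costs a fixed
positive energy, and that the coupling is local and satisfies
\eqref{coer}. In the model (S) this last inequality is exactly the
condition $\alpha<\sqrt2$.

The argument of Section \ref{cond} is qualitative. It gives no estimate
of the rate $\gamma$ in \eqref{dyn}, in particular none on its
behaviour at high energies. For this reason nothing is claimed about a
bath at positive temperature, where the total energy is infinite. We
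also do not treat the critical value $\alpha=\sqrt2$, singular laws of
the disorder, or quanta with a non-constant dispersion law.

\appendix
\section{Proof of Theorem \ref{super}}

Consider the functions of $x$ and of finitely many $q_k$, multiplied by
the ground states in the remaining variables. We require them to be
continuous and compactly supported in $x$, smooth for $x$ in each
interval $[k,k+1]$, of the Schwartz class in the $q_k$, and to satisfy
\eqref{trans}. On such functions \eqref{expr} defines a real symmetric
operator. A self-adjoint realization $\BA$ is any of its self-adjoint
extensions.

We construct states in which one oscillator runs away with the particle
bound to it. This mechanism was described in \cite{Sm,Gu}, and similar
trial functions were used in \cite{BE}. All the oscillators except the
one at $0$ are kept in their ground states.

Put $\varkappa=-(\alpha q_0+\om_0)/2$ and
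$\lambda=(\alpha^2/2-1)^{1/2}$. For suitable real constants
$q_*,e_*,c_*$ and $r=q_*-q_0$ we have
\[
\tfrac12(q_0^2-1)-\varkappa^2=e_*-\tfrac12\lambda^2r^2,\qquad
\varkappa=\tfrac12\alpha r+c_* .
\]
Let $\varphi=\varkappa^{1/2}e^{-\varkappa|x|}$. Let
$\chi\in C_0^\infty(-1/2,1/2)$ be equal to $1$ near $0$. For
$f\in C_0^\infty(0,\infty)$ and large times $s$ put
\[
F=e^{-\lambda s/2}f(e^{-\lambda s}r),\qquad
U_f(s)=\chi(x)\,\varphi\,F\,e^{i(\lambda r^2/2-\lambda x^2/4-e_*s)} .
\]
This function satisfies \eqref{trans}, and $\|U_f(s)\|\to\|f\|$. We
have
\[
(x\partial_x+\tfrac12)\varphi=\varkappa\,\partial_\varkappa\varphi,
\qquad \partial_sF=-\lambda(r\partial_r+\tfrac12)F .
\]
Using these identities, we find that $(\BA-i\partial_s)U_f$ is equal to
the phase factor times
\[
\chi\Bigl(i\lambda c_*F\,\partial_\varkappa\varphi
+\tfrac14\lambda^2x^2F\varphi-\tfrac12\partial_r^2(F\varphi)\Bigr),
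\]
plus the terms containing derivatives of $\chi$. On the support of $F$
both $r$ and $\varkappa$ are of order $e^{\lambda s}$. Hence the norm
of the whole expression is $O(e^{-\lambda s})$.

By Cook's argument, the limit $Wf=\lim_{s\to\infty}e^{is\BA}U_f(s)$
exists. It extends to an isometry defined on $L^2(0,\infty)$. By
construction,
\[
e^{-is\BA}W=WV(s),\qquad
(V(s)f)(r)=e^{-ie_*s-\lambda s/2}f(e^{-\lambda s}r).
\]
In the variable $\log r$ the group $V(s)$ acts by translations, up to a
phase. Its generator has a.c. spectrum $\R$, and therefore so has
$\BA$. \qed

\begin{thebibliography}{99}

\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker and
G. Stolz, \emph{Moment analysis for localization in random
Schr\"odinger operators}, Invent. Math. \textbf{163} (2006), 343--413.

\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large
disorder and at extreme energies: an elementary derivation}, Comm.
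Math. Phys. \textbf{157} (1993), 245--278.

\bibitem{AW} M. Aizenman and S. Warzel, \emph{Localization bounds for
multiparticle systems}, Comm. Math. Phys. \textbf{290} (2009),
903--934.

\bibitem{BE} D. Barseghyan and P. Exner, \emph{A regular version of
Smilansky model}, arXiv:1308.4249.

\bibitem{Bo} H. Boumaza, \emph{Localization for random
quasi-one-dimensional models}, arXiv:2305.05224.

\bibitem{BJLP} L. Bruneau, V. Jak\v si\'c, Y. Last and C.-A. Pillet,
\emph{Conductance and absolutely continuous spectrum of 1D samples},
Comm. Math. Phys. \textbf{344} (2016), 959--981.

\bibitem{CS} V. Chulaevsky and Y. Suhov, \emph{Multi-particle Anderson
localisation: induction on the number of particles}, Math. Phys. Anal.
Geom. \textbf{12} (2009), 117--139.

\bibitem{DK} H. von Dreifus and A. Klein, \emph{A new proof of
localization in the Anderson tight binding model}, Comm. Math. Phys.
\textbf{124} (1989), 285--299.

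\bibitem{ES} W. D. Evans and M. Solomyak, \emph{Smilansky's model of
irreversible quantum graphs, I: the absolutely continuous spectrum},
arXiv:math/0503497.

\bibitem{GMP} I. Goldsheid, S. Molchanov and L. Pastur, \emph{A pure
point spectrum of the stochastic one-dimensional Schr\"odinger
operator}, Funct. Anal. Appl. \textbf{11} (1977), 1--8.

\bibitem{Gu} I. Guarneri, \emph{Irreversible behaviour and collapse of
wave packets in a quantum system with point interactions},
arXiv:1101.0328.

\bibitem{Ho} T. Holstein, \emph{Studies of polaron motion. I}, Ann.
Physics \textbf{8} (1959), 325--342.

\bibitem{KLS} A. Klein, J. Lacroix and A. Speis, \emph{Localization for
the Anderson model on a strip with singular potentials}, J. Funct.
Anal. \textbf{94} (1990), 135--155.

\bibitem{Ko} S. Kotani, \emph{Ljapunov indices determine absolutely
continuous spectra of stationary random one-dimensional Schr\"odinger
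operators}, in: Stochastic Analysis (Katata/Kyoto, 1982),
North-Holland, 1984, 225--247.

\bibitem{KS} H. Kunz and B. Souillard, \emph{Sur le spectre des
op\'erateurs aux diff\'erences finies al\'eatoires}, Comm. Math. Phys.
\textbf{78} (1980), 201--246.

\bibitem{MS} R. Mavi and J. Schenker, \emph{Localization in the
disordered Holstein model}, Comm. Math. Phys. \textbf{364} (2018),
719--764.

\bibitem{NS} S. N. Naboko and M. Solomyak, \emph{On the absolutely
continuous spectrum in a model of an irreversible quantum graph}, Proc.
London Math. Soc. (3) \textbf{92} (2006), 251--272.

\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum
under rank one perturbations and localization for random Hamiltonians},
Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\bibitem{Sm} U. Smilansky, \emph{Irreversible quantum graphs}, Waves
Random Media \textbf{14} (2004), S143--S153.

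\bibitem{Sm2} U. Smilansky, \emph{The Kronig--Penney model in a
quadratic channel with $\delta$ interactions. II: Scattering approach},
arXiv:2201.08325.

\bibitem{So} M. Solomyak, \emph{On a differential operator appearing in
the theory of irreversible quantum graphs}, Waves Random Media
\textbf{14} (2004), S173--S185.

\end{thebibliography}

\end{document}
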